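\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\note}[1]{\smallskip\noindent\textit{#1.}\hspace{2mm}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\prt}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Uniqueness for viscous Hamilton--Jacobi equations]{Uniqueness for viscous Hamilton--Jacobi equations with forcing term of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\prt_tu-\Delta u+|\nabla u|^m=f$ in $\R^N$, $m>1$, where $f$ is bounded below and may grow and oscillate arbitrarily at infinity. We show that a solution which is bounded below is determined by its initial data, and we prove the corresponding uniqueness theorems for the discounted and ergodic equations. This settles the subquadratic case $1<m<2$. The proofs rest on an $L^q$ estimate, valid for all $1<q<\infty$, of the logarithmic gradient of a solution of the Fokker--Planck equation in terms of its drift.
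\end{abstract}
\maketitle

\section{Introduction}

Let $N\geq1$, $m>1$ and $q=m/(m-1)$, and let $f$ be a locally integrable function which is bounded below. We consider the equation
\begin{equation}\label{cauchy}
\prt_tu-\Delta u+|\nabla u|^m=f(x,t)\quad\text{in }\R^N\times(0,T)
\end{equation}
and its two stationary counterparts, the \emph{discounted} equation
\begin{equation}\label{discount}
\alpha u-\Delta u+|\nabla u|^m=f(x)\quad\text{in }\R^N,\qquad \alpha>0,
\end{equation}
and the \emph{ergodic} equation
\begin{equation}\label{ergodic}
-\Delta u+|\nabla u|^m=f(x)-\lambda\quad\text{in }\R^N,
\end{equation}
in which the constant $\lambda$ is one of the unknowns. The question is whether a solution that is bounded below is unique, when nothing else is assumed at infinity about the data or the solution.

\begin{definition}
A \emph{subsolution} (resp. \emph{supersolution}) of \eqref{discount} or \eqref{ergodic} is a locally Lipschitz function which satisfies the equation with $\leq$ (resp. $\geq$) in the sense of distributions. For \eqref{cauchy} we require instead that the function be continuous in $\R^N\times[0,T)$ and that its spatial gradient be locally bounded in $\R^N\times(0,T)$. A \emph{solution} is a function which is both.
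\end{definition}

In particular all classical solutions are included.

For equations with absorption of order zero the question has a satisfactory answer. Brezis \cite{Br} showed that $-\Delta u+|u|^{p-1}u=f$, $p>1$, is well posed in $\R^N$ for arbitrary $f\in L^1_{loc}$. Marcus and V\'eron \cite[Theorems 1.5 and 1.7]{MV} treated $-\Delta u+g(u)=f$, with $f\geq0$ and $g$ convex, nondecreasing and of Keller--Osserman type. They observed that, by convexity, the gap between the maximal and the minimal solution is no larger than it is for $f=0$. Thus the forcing term disappears from the uniqueness problem, however irregular it may be. We shall follow the same plan.

For absorption by the gradient, the known results depend on the position of $m$ with respect to $2$. If $m=2$ the Hopf--Cole transformation makes \eqref{cauchy} and \eqref{ergodic} linear; see \cite{BF} for the ergodic problem. If $m>2$, Barles, Quaas and Rodr\'iguez-Paredes \cite{BQR} proved a comparison principle for \eqref{cauchy} without growth conditions. If $1<m<2$, uniqueness has been obtained for data of polynomial growth \cite{DL,Ic}. Quaas and Rodr\'iguez-Paredes \cite{QR} determined the large time behavior of solutions with data of arbitrary growth, and left their uniqueness open. Our first result answers this question.

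\begin{theorem}\label{t:I}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{cauchy}. If $v$ is bounded below and $u(\cdot,0)\leq v(\cdot,0)$, then $u\leq v$ in $\R^N\times[0,T)$. In particular \eqref{cauchy} has at most one solution bounded below with given initial data, and such a solution is maximal among all solutions with these data.
\end{theorem}

We turn to the stationary equations, whose study goes back to the work of Lasry and Lions \cite{LL} on large solutions in bounded domains. For \eqref{discount} see also \cite{Al,DL}. Suppose that $f$ is locally Lipschitz and \emph{coercive}, i.e., $f(x)\to\infty$ as $|x|\to\infty$. Barles and Meireles \cite{BM} showed that \eqref{ergodic} then has a classical solution bounded below, for some $\lambda$. They proved uniqueness for $m\geq2$. For $1<m<2$ they needed, as in \cite{Ic}, polynomial bounds on $f$ and $\nabla f$. Arapostathis, Biswas and Caffarelli \cite{ABC} stated uniqueness for coercive $f$ and $1<m<2$ as an open problem, and proved it under the assumption
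\begin{equation}\label{abc}
|\nabla f|\leq C\big(1+|f|^{2-1/m}\big).
\end{equation}
As far as we know this is the best result available. The next theorem shows that no condition of this kind is needed.

\begin{theorem}\label{t:II}
(i) Let $u$ be a subsolution and $v$ a supersolution of \eqref{discount}. If $v$ is bounded below then $u\leq v$.

\noindent(ii) Let $v$ be a supersolution of \eqref{ergodic} which is bounded below, and assume that $f\geq\lambda+\delta$ outside a ball, for some $\delta>0$. If $u$ is a subsolution of \eqref{ergodic} with $\lambda$ replaced by $\lambda'\geq\lambda$, then $\lambda'=\lambda$ and $u-v$ is constant.
\end{theorem}

Together with the existence theorem of \cite{BM} quoted above, this gives the following.

\begin{corollary}\label{c:II}
If $f$ is coercive, there is at most one $\lambda$ for which \eqref{ergodic} has a solution bounded below. For this $\lambda$ any two solutions differ by a constant. If $f$ is also locally Lipschitz, there is exactly one such $\lambda$.
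\end{corollary}

\note{Remark} The lower bound on $v$ cannot be omitted. If $a>0$ and $(aq)^m=\alpha a$, then $v=-a|x|^q$ solves \eqref{discount} with $f=aq(q+N-2)|x|^{q-2}\geq0$. The function $u=0$ is a subsolution and is not below $v$.

\smallskip
In \cite{MV} the linearization of the absorption term produces a nonnegative potential, which can only help. Here it produces a drift $b$ of size $|\nabla v|^{m-1}$, on which we have no pointwise control. What we do know is that $|b|^q$ is integrable with respect to a solution $\rho$ of the adjoint equation. Our last result turns this information into an estimate for $\rho$. We put $\nabla\rho/\rho=0$ where $\rho=0$.

\begin{theorem}\label{t:III}
Let $1<q<\infty$, $s\geq q$ and $s>2$.

\noindent(i) Let $I,J$ be bounded open intervals with $\bar J\subset I$, and let $\rho\geq0$ be a distributional solution of
\begin{equation}\label{FP}
\prt_t\rho-\Delta\rho=\dv(b\rho)+c\rho\quad\text{in }\R^N\times I,
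\end{equation}
where $b$, $c$ are measurable and $(1+|b|^q+|c|^{s/2})\rho$ is integrable. Then $\nabla\rho\in L^1(\R^N\times J)$ and
\begin{equation}\label{loggrad}
\int_J\int_{\R^N}\Big|\frac{\nabla\rho}{\rho}\Big|^q\rho\leq C\int_I\int_{\R^N}\big(1+|b|^q+|c|^{s/2}\big)\rho,
\end{equation}
with $C=C(N,q,s,I,J)$.

\noindent(ii) If $\rho\geq0$, $(1+|b|^q)\rho\in L^1(\R^N)$ and $\Delta\rho+\dv(b\rho)=0$ in $\R^N$, then
\begin{equation}\label{loggrad2}
\int_{\R^N}\Big|\frac{\nabla\rho}{\rho}\Big|^q\rho\leq C(N,q)\int_{\R^N}|b|^q\rho.
\end{equation}
\end{theorem}

\note{Remark} (a) For $q=2$, \eqref{loggrad2} is the estimate of Bogachev and R\"ockner \cite{BR}, which holds with constant $1$; its parabolic form is the entropy inequality, see \cite{BKRS}. For $q=1$ the estimate is false \cite{BPS}. For $q>2$, integrability of the logarithmic gradient was obtained in \cite{MPR} under further hypotheses on $b$. We know of no earlier proof of \eqref{loggrad} or \eqref{loggrad2}, for any $q\neq2$, that uses only the integrability of $|b|^q\rho$. The subquadratic range $m<2$ corresponds to $q>2$.

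\noindent(b) Several devices in the proofs are known. The comparison of $\gamma u$ with $v$, $\gamma<1$, is standard for convex Hamiltonians \cite{DL}. Integration against a solution of the adjoint equation is the method of Evans \cite{Ev}, and it appears in related forms in \cite{ABC,CG,Ic}. The cutoff in Section 5 is an analytic version of Doob's $h$-transform, combined with the formula for the drift of a time-reversed diffusion \cite{HP}. The splitting into good and bad parts in Section 3 is in the spirit of Marcinkiewicz interpolation and of \cite{CP}.

\note{Open problem} Can the constant in \eqref{loggrad2} be taken independent of $N$?

\smallskip
Throughout, $B_R$ is the ball of radius $R$ centered at the origin and $\eta_R(x)=\eta(x/R)$, where $\eta\in C_c^\infty(B_{3/4})$, $0\leq\eta\leq1$ and $\eta=1$ on $B_{1/2}$. We use without further comment the maximum principles, Harnack inequalities and interior estimates for linear equations with locally bounded coefficients \cite{AS,GT,LSU}.

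\section{Elimination of the forcing term}

Given a supersolution $v$ we put
\begin{equation}\label{L}
b=m|\nabla v|^{m-2}\nabla v,\qquad L=-\Delta+b\cdot\nabla,\qquad L^*\rho=-\Delta\rho-\dv(b\rho).
\end{equation}
The field $b$ is locally bounded and $|b|^q=m^q|\nabla v|^m$.

\begin{lemma}\label{l:gap}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{cauchy}. Let $0<\gamma\leq1$ and $w=\gamma u-v$. Then
\begin{align}
\prt_tv+Lv&\geq f+\kappa|b|^q,\label{lyap}\\
\prt_tw+Lw+\ep|\nabla w|^m&\leq-(1-\gamma)f,\label{gap}
\end{align}
where $\kappa=(m-1)m^{-q}$ and $\ep=2^{-m}(m-1)(1-\gamma)$. The same holds for \eqref{discount}, with $\prt_t$ replaced by multiplication by $\alpha$. It holds for \eqref{ergodic}, with $\prt_t$ omitted and $f$ replaced by $f-\lambda$.
\end{lemma}

\begin{proof}
Inequality \eqref{lyap} follows from $b\cdot\nabla v=m|\nabla v|^m$. Next,
$$\prt_tw+Lw\leq-(1-\gamma)f-X,\qquad X=\gamma|\nabla u|^m-|\nabla v|^m-b\cdot\nabla w.$$
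By convexity, $|\xi|^m\geq|\nabla v|^m+b\cdot(\xi-\nabla v)$ for every $\xi\in\R^N$. The choices $\xi=\nabla u$ and $\xi=\gamma\nabla u$ give respectively
$$X\geq(m-1)(1-\gamma)|\nabla v|^m,\qquad X\geq(\gamma^{1-m}-1)|\gamma\nabla u|^m.$$
Since $\gamma^{1-m}-1\geq(m-1)(1-\gamma)$ and $|\nabla w|\leq2\max(|\gamma\nabla u|,|\nabla v|)$, we obtain $X\geq\ep|\nabla w|^m$. The stationary cases are identical.
\end{proof}

If $f\geq0$ we may discard it from \eqref{lyap} and \eqref{gap}. For $\gamma<1$, the gap $w$ then satisfies a homogeneous inequality with superlinear absorption, and it remains to show that this forces $w\leq0$.

We shall use Kato's inequality in the following form. If $w$ satisfies such a homogeneous inequality in the open set $\{w>0\}$, then $w_+$ satisfies it everywhere. To see this, mollify $w$, compose with a smooth convex nondecreasing function vanishing near $(-\infty,0]$, and pass to the limit, first in the mollification and then in the convex function. This is legitimate because $w$ is continuous and $\nabla w$ is locally bounded.

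\section{Estimate of the logarithmic gradient}

\begin{proof}[Proof of Theorem \ref{t:III}(i)]
Let $p$ be the least integer larger than $q$. In this proof $C$ denotes constants depending only on $N,q,s$.

\note{Reduction} It suffices to prove that, if $\sigma\geq0$ solves \eqref{FP} in all of $\R^{N+1}$, then
\begin{equation}\label{global}
\iint\Big|\frac{\nabla\sigma}{\sigma}\Big|^q\sigma\leq CM,\qquad M:=\iint\big(1+|b|^q+|c|^{s/2}\big)\sigma,
\end{equation}
whenever $0<M<\infty$. Indeed, take $\zeta\in C_c^\infty(I)$, $0\leq\zeta\leq1$, with $\zeta=1$ on $J$, and an integer $k\geq s/2$. Then $\sigma=\zeta^k\rho$ solves \eqref{FP} in $\R^{N+1}$ with $c$ replaced by $c+k\zeta'/\zeta$, and $|\zeta'/\zeta|^{s/2}\zeta^k$ is bounded.

Next we replace $\sigma$, $b\sigma$ and $c\sigma$ by their convolutions with a Gaussian in $\R^{N+1}$. The equation is preserved, and by Jensen's inequality $M$ does not increase. The estimate \eqref{global} for the regularized functions is a bound for $\nabla(\sigma^{1/q})$ in $L^q$. It passes to the limit, and then $\nabla\sigma=q\sigma^{1-1/q}\nabla(\sigma^{1/q})\in L^1$. Hence we may assume that $\sigma>0$ and that $\sigma$, $b\sigma$, $c\sigma$ are smooth, with all derivatives bounded and integrable.

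\note{Notation} For $z=(x,t)$ put $|z|=|x|+|t|$. Let $\Xi$ be the multiple of $e^{-|z|}$ with integral $1$, and
$$\Xi_r(x,t)=r^{-N-2}\,\Xi(x/r,t/r^2),\qquad A_r=\Xi_r*\sigma,\qquad A=A_1.$$
Since $A(z+y)\leq e^{|y|}A(z)$, every kernel $k\geq0$ satisfies
\begin{equation}\label{slow}
\Big(\int k(y)e^{-|y|}dy\Big)A\leq k*A\leq\Big(\int k(y)e^{|y|}dy\Big)A.
\end{equation}
We denote by $\mu$ the measure $\sigma\,dx\,dt$ and define, for $r,\ell>0$,
\begin{align*}
\Phi(r)&=\iint\big[(A_r-3\sigma)_++(\sigma-3A_r)_+\big],\\
D(\ell)&=\int_{\{|b|>\ell\}}\frac{|b|}{\ell}\,d\mu+\int_{\{|c|>\ell^2\}}\frac{|c|}{\ell^2}\,d\mu.
\end{align*}
Thus $\Phi(r)\leq2M$, and $\Phi(r)$ measures the failure of $\sigma$ to be comparable to its average at scale $r$. The substitution
\begin{equation}\label{scale}
(\sigma,b,c)\longmapsto(\sigma,rb,r^2c)(rx,r^2t)
\end{equation}
preserves the equation. It transforms $\Phi(\cdot)$ and $D(\cdot)$ into $r^{-N-2}\Phi(r\,\cdot)$ and $r^{-N-2}D(\cdot/r)$.

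Let $G$ be the heat kernel, extended by zero for $t\leq0$. Choose $\omega\in C_c^\infty(\frac12,1)$ with $\omega\geq0$ and $\int\omega^p=1$, and put
$$K(x,t)=G(x,t)\int_t^\infty\omega^p,\qquad\Psi(x,t)=\omega(t)^p\,G(x,t).$$
Then $(\prt_t-\Delta)K=\delta_0-\Psi$, so that
\begin{equation}\label{duhamel}
\sigma=S+\dv\big(K*(b\sigma)\big)+K*(c\sigma),\qquad S:=\Psi*\sigma.
\end{equation}
The functions $K$, $|\nabla K|$ and $\Psi$ are integrable against $e^{|y|}$.

\note{Comparison of $\sigma$ with its averages} We claim that there are $\theta_0,C_1>0$, depending only on $N$ and $q$, such that
\begin{equation}\label{decay}
\Phi(\theta r)\leq C_1\theta^p\big(\Phi(r)+D(\theta^p/r)\big)\qquad\text{for }0<\theta\leq\theta_0,\ r>0.
\end{equation}
By \eqref{scale} we may take $r=1$. Let $\theta\leq1/(2p)$. We have
$$(|b|+|c|)\sigma\leq2\theta^p\big(3A+(\sigma-3A)_+\big)+|b|\sigma\chi_{\{|b|>\theta^p\}}+|c|\sigma\chi_{\{|c|>\theta^{2p}\}}.$$
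Therefore \eqref{duhamel} and \eqref{slow} give
\begin{equation}\label{E1}
|\sigma-S|\leq C\theta^pA+E_1,\qquad\|E_1\|_{L^1}\leq C\theta^p\big(\Phi(1)+D(\theta^p)\big),
\end{equation}
for some $E_1\geq0$.

The function $\psi=\Psi^{1/p}=\omega G^{1/p}$ is smooth and its first derivatives are bounded by $Ce^{-|z|}$. Hence $|\psi(z-y)-\psi(z)|\leq C|y|e^{|y|-|z|}$. Since $|a^p-a_0^p|\leq\frac14a_0^p+C|a-a_0|^p$ for $a,a_0\geq0$, it follows that
$$|\Psi(z-y)-\Psi(z)|\leq\tfrac14\Psi(z)+C|y|^pe^{p|y|}\,\Xi(z).$$
As $\theta\leq1/(2p)$, we have $\int|y|^pe^{p|y|}\Xi_\theta(y)\,dy\leq C\theta^p$. Thus $|\Xi_\theta*\Psi-\Psi|\leq\frac14\Psi+C\theta^p\Xi$, and after convolution with $\sigma$,
$$|\Xi_\theta*S-S|\leq\tfrac14S+C\theta^pA.$$
By \eqref{slow}, $\Xi_\theta*A\leq CA$. Convolving \eqref{E1} with $\Xi_\theta$ we conclude that
\begin{equation}\label{E2}
|A_\theta-S|\leq\tfrac14S+C\theta^pA+\Xi_\theta*E_1.
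\end{equation}
The left inequality in \eqref{slow} allows us to absorb the terms containing $A$:
$$A\leq C\,\Psi*A\leq3CS+C\,\Psi*(A-3\sigma)_+.$$
We insert this in \eqref{E1} and \eqref{E2}. If $\theta_0$ is small enough we obtain
$$\max\big(|\sigma-S|,|A_\theta-S|\big)\leq\tfrac12S+E_2,\qquad\|E_2\|_{L^1}\leq C\theta^p\big(\Phi(1)+D(\theta^p)\big),$$
with $E_2\geq0$. So $\sigma$ and $A_\theta$ both lie between $\frac12S-E_2$ and $\frac32S+E_2$. Consequently $A_\theta-3\sigma\leq4E_2$ and $\sigma-3A_\theta\leq4E_2$, and \eqref{decay} follows.

Now fix $\theta\leq\theta_0$ such that $C_1\theta^{p-q}\leq\frac12$. By Fubini's theorem, and because $q>1$, $s\geq q$ and $s>2$,
\begin{equation}\label{intD}
\int_{\theta^p}^\infty\ell^{q-1}D(\ell)\,d\ell\leq CM.
\end{equation}
Put $Y(\ell_0)=\int_1^{\ell_0}\ell^{q-1}\Phi(1/\ell)\,d\ell$, which is finite. For $\ell_0>1/\theta$, \eqref{decay} gives
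\begin{align*}
Y(\ell_0)&=Y(1/\theta)+\theta^{-q}\int_1^{\theta\ell_0}\ell^{q-1}\Phi(\theta/\ell)\,d\ell\\
&\leq CM+\tfrac12Y(\ell_0)+\tfrac12\int_1^\infty\ell^{q-1}D(\theta^p\ell)\,d\ell.
\end{align*}
Hence
\begin{equation}\label{intPhi}
\int_1^\infty\ell^{q-1}\Phi(1/\ell)\,d\ell\leq CM.
\end{equation}

\note{The distribution function of the gradient} We claim that there is $C_2=C_2(N,q)$ such that, for every $\ell>0$,
\begin{equation}\label{level}
\mu\{|\nabla\sigma|>C_2\ell\sigma\}\leq C\Big(\Phi(1/\ell)+D(\ell)+\ell^{-p}\int_{\{|b|\leq\ell\}}|b|^p\,d\mu\Big).
\end{equation}
By \eqref{scale} we may take $\ell=1$. Let $\Gamma=\{A/4\leq\sigma\leq4A\}$. From the definition of $\Phi$,
\begin{equation}\label{bad}
\mu(\R^{N+1}\setminus\Gamma)\leq4\Phi(1).
\end{equation}
Write $b\sigma=F_1+F_2$ and $c\sigma=H_1+H_2$, where
$$F_1=b\sigma\chi_{\Gamma\cap\{|b|\leq1\}},\qquad H_1=c\sigma\chi_{\Gamma\cap\{|c|\leq1\}}.$$
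Then
\begin{equation}\label{split}
|F_1|,|H_1|\leq4A,\qquad\|F_2\|_{L^1}+\|H_2\|_{L^1}\leq8\Phi(1)+D(1).
\end{equation}

By the theory of parabolic singular integrals \cite{FR}, the operator $PF=\nabla\dv(G*F)$ is bounded in $L^p(\R^{N+1})$ and of weak type $(1,1)$. Tile $\R^{N+1}$ by unit cubes $Q$, and let $Q^*$ be the cube of side $3$ concentric with $Q$. The kernel $K-G$ is smooth with bounded derivatives. Also $|\nabla^2K(y)|\leq Ce^{-2|y|}$ outside the cube $(-1,1)^{N+1}$. Therefore
$$\big|\nabla\dv\big(K*(b\sigma)\big)-P(b\sigma\chi_{Q^*})\big|\leq C\,e^{-2|\cdot|}*|b\sigma|\quad\text{in }Q.$$
Since $|\nabla\Psi|\leq C\,\Xi$, we have $|\nabla S|\leq CA$. Differentiating \eqref{duhamel} and using \eqref{slow} and \eqref{split}, we find that
$$|\nabla\sigma|\leq C_3A+E_3+|P(F_1\chi_{Q^*})|+|P(F_2\chi_{Q^*})|\quad\text{in }Q,$$
where $E_3=C\big(e^{-2|\cdot|}*|F_2|+|\nabla K|*|H_2|\big)$.

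Let $C_2=4(C_3+3)$ and $A_Q=\inf_QA$. At a point of $\Gamma\cap Q$ where $|\nabla\sigma|>C_2\sigma$, one of the last three terms exceeds $A_Q$. Moreover $\sigma\leq CA_Q$ in $\Gamma\cap Q^*$. By Chebyshev's inequality and the two properties of $P$,
$$\mu\big(\Gamma\cap Q\cap\{|\nabla\sigma|>C_2\sigma\}\big)\leq C\Big(\int_QE_3+A_Q^{1-p}\int_{Q^*}|F_1|^p+\int_{Q^*}|F_2|\Big).$$
In $Q^*$ we have $A_Q^{1-p}|F_1|^p\leq C|b|^p\sigma\chi_{\{|b|\leq1\}}$. We sum over $Q$ and use \eqref{bad} and \eqref{split}. This proves \eqref{level}.

\note{Conclusion} Multiply \eqref{level} by $\ell^{q-1}$ and integrate over $(1,\infty)$. The first two terms on the right are controlled by \eqref{intPhi} and \eqref{intD}. Since $p>q$, the third contributes at most $C\int|b|^q\,d\mu$. The levels $\ell\leq1$ contribute at most $C\mu(\R^{N+1})\leq CM$ to the left side of \eqref{global}. This proves \eqref{global}.
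\end{proof}

\begin{proof}[Proof of Theorem \ref{t:III}(ii)]
Apply (i) to the time independent solution $\rho(rx)$, whose drift is $rb(rx)$. This gives
$$\int|\nabla\rho/\rho|^q\rho\leq C\int(r^{-q}+|b|^q)\rho,$$
and we let $r\to\infty$.
\end{proof}

\section{Uniqueness of stationary solutions}

In this section and the next, $L=-\Delta+b\cdot\nabla$ and $L^*$ is its adjoint, as in \eqref{L}. In the two propositions the field $b$ need not be related to $v$ by \eqref{L}.

\begin{proposition}\label{p:ell}
Let $b\in L^\infty_{loc}(\R^N;\R^N)$, $a\in L^\infty(\R^N)$, $a\geq0$, and $\delta,\ep>0$. Suppose that $v$ and $w$ are locally Lipschitz, $v\geq0$, and
$$Lv+av\geq\delta(1+|b|^q)\ \text{ in }\R^N,\qquad Lw+aw+\ep|\nabla w|^m\leq0\ \text{ in }\{w>0\}.$$
Then $w\leq0$.
\end{proposition}

\begin{proof}
Fix $g\in C_c^\infty(\R^N)$, $g\geq0$, $g\not\equiv0$. Since $a\geq0$, the Dirichlet problems for $L+a$ and $L^*+a$ are uniquely solvable in $H^1_0(B_n)$. Let
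$$L^*\rho_n+a\rho_n=g,\qquad L\phi_n+a\phi_n=\psi,\qquad\rho_n,\phi_n\in H^1_0(B_n),$$
so that $\int\rho_n\psi=\int g\phi_n$. Taking arbitrary bounded $\psi\geq0$ and using the maximum principle for $L+a$, we see that $0\leq\rho_n\leq\rho_{n+1}$. If $\psi=1+|b|^q$ then $\phi_n\leq v/\delta$. Therefore $\rho=\lim\rho_n$ satisfies
$$\int(1+|b|^q)\rho\leq\delta^{-1}\int gv<\infty.$$
By Harnack's inequality and the interior estimates, $\rho$ is a positive continuous solution of $L^*\rho+a\rho=g$ in $H^1_{loc}(\R^N)$. The function $c=g/\rho-a$ is bounded. Hence Theorem \ref{t:III}(i), applied to $\rho$ as a time independent solution, gives
\begin{equation}\label{flux}
\int|Z|^q\rho<\infty,\qquad Z:=b+\nabla\rho/\rho.
\end{equation}

Let $W=w_+$. We test the inequality for $W$ with $\rho\eta_R^q$:
\begin{equation}\label{test}
\int\big(Z\cdot\nabla W+aW+\ep|\nabla W|^m\big)\rho\,\eta_R^q\leq-q\int\rho\,\eta_R^{q-1}\nabla\eta_R\cdot\nabla W.
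\end{equation}
Since $(q-1)m=q$, Young's inequality yields
$$\int\Big(aW+\frac\ep2|\nabla W|^m\Big)\rho\,\eta_R^q\leq C\int\big(|Z|^q+|\nabla\eta_R|^q\big)\rho.$$
By \eqref{flux} and Fatou's lemma, $(aW+|\nabla W|^m)\rho\in L^1(\R^N)$. Hence also $\rho Z\cdot\nabla W\in L^1(\R^N)$. Letting $R\to\infty$ in \eqref{test} we get
\begin{equation}\label{test2}
\int\big(Z\cdot\nabla W+aW+\ep|\nabla W|^m\big)\rho\leq0.
\end{equation}

On the other hand, $\int(Z\cdot\nabla\phi+a\phi)\rho=\int g\phi$ for every Lipschitz function $\phi$ with compact support. Take $\phi=\eta_R\min(W,k)$. Let $R\to\infty$, using $\rho Z\in L^1$, and then $k\to\infty$. By dominated convergence,
$$\int(Z\cdot\nabla W+aW)\rho=\int gW.$$
Thus \eqref{test2} becomes $\int gW+\ep\int|\nabla W|^m\rho\leq0$, and $W\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:II}]
(i) Adding the same constant to $u$ and $v$, we may assume that $v\geq0$ and $f\geq1$. By Lemma \ref{l:gap}, Proposition \ref{p:ell} applies with $a=\alpha$ and $w=\gamma u-v$, for every $\gamma\in(0,1)$. Hence $\gamma u\leq v$, and we let $\gamma\to1$.

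(ii) We may assume that $v\geq1$. Choose a closed ball $B$ and a constant $a_0\geq0$ such that $f-\lambda+a\geq\delta$ in $\R^N$, where $a=a_0\chi_B$. By \eqref{lyap},
$$Lv+av\geq\delta+\kappa|b|^q.$$
Since $\lambda'\geq\lambda$, $u$ is a subsolution of \eqref{ergodic}. For $0<\gamma<1$ put
$$w=\gamma u-v-\max_B(\gamma u-v).$$
The set $\{w>0\}$ does not meet $B$, so $a=0$ and $f-\lambda>0$ in this set. By \eqref{gap}, Proposition \ref{p:ell} applies and $w\leq0$. Letting $\gamma\to1$, we find that $u-v$ attains its supremum over $\R^N$ at a point of $B$. By \eqref{gap} with $\gamma=1$ we have $L(u-v)\leq0$. The strong maximum principle shows that $u-v$ is constant. Then
$$f-\lambda\leq-\Delta v+|\nabla v|^m=-\Delta u+|\nabla u|^m\leq f-\lambda',$$
so that $\lambda'=\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:II}]
Suppose that there are solutions bounded below for two constants $\lambda\leq\lambda'$. Theorem \ref{t:II}(ii) gives $\lambda=\lambda'$. It also shows that every solution for this constant differs by a constant from the one bounded below. Existence for locally Lipschitz $f$ is proved in \cite{BM}.
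\end{proof}

\section{Uniqueness for the Cauchy problem}

The argument of Section 4 does not extend to \eqref{cauchy}. The time derivative of the test function $\rho\eta_R^q$ would produce a term containing $W$ itself, which we cannot estimate. We shall replace $\eta_R^q$ by a cutoff function adapted to the drift. It is convenient to reverse time.

\begin{proposition}\label{p:par}
Let $\kappa,\ep>0$ and $T<\infty$. Let $v,w$ be continuous in $\R^N\times[0,T]$, and let $b$, $\nabla v$, $\nabla w$ be locally bounded in $\R^N\times[0,T)$. Assume that $v\geq0$, $w(\cdot,T)<0$ and
$$-\prt_tv+Lv\geq\kappa|b|^q,\qquad-\prt_tw+Lw+\ep|\nabla w|^m\leq0\quad\text{in }\R^N\times(0,T).$$
Then $w\leq0$.
\end{proposition}

\begin{proof}
Fix $t_0\in(0,T)$. For large $R$ choose $T_R\in(t_0,T)$ such that $w<0$ in $\bar B_R\times[T_R,T]$ and $T_R\to T$ as $R\to\infty$. We show that $w(\cdot,t_0)\leq0$.

\note{The case $m\geq2$} This case is elementary. Given $\delta>0$ there is $\ep'>0$ such that $\ep|\xi|^m\geq\ep'|\xi|^2-\delta$ for all $\xi$. Then
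$$z=1-\exp\big(-\ep'(w-\delta(T-t))\big)$$
satisfies $z\leq1$ and $-\prt_tz+Lz\leq0$. For $C$ large, the function $v_1=v+\sqrt{1+|x|^2}+C(T-t)$ satisfies $-\prt_tv_1+Lv_1\geq0$. By the maximum principle, $z\leq v_1/R$ in $B_R\times(0,T_R)$. Letting $R\to\infty$ and then $\delta\to0$ we get $w\leq0$.

From now on $1<m<2$, so that $q>2$. Constants $C$ are independent of $R$.

\note{The adjoint solution} Fix $g\in C_c^\infty(\R^N)$ with $g\geq0$ and $\int g=1$. Let $\rho^{(n)}$ be the solution of $\prt_t\rho^{(n)}+L^*\rho^{(n)}=0$ in $B_n\times(0,T)$ with initial value $g$ and zero lateral data. By duality with the backward Dirichlet problem for $-\prt_t+L$, these functions are nonnegative, increase with $n$, and satisfy $\int\rho^{(n)}(t)\leq1$. For $T'<T$, let $\phi$ solve $-\prt_t\phi+L\phi=|b|^q$ in $B_n\times(0,T')$ with zero lateral and terminal data. Then $\phi\leq v/\kappa$, and therefore
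$$\int_0^{T'}\!\!\int|b|^q\rho^{(n)}=\int g\,\phi(\cdot,0)\leq\kappa^{-1}\int g\,v(\cdot,0).$$
It follows that $\rho=\lim\rho^{(n)}$ is a positive continuous weak solution of $\prt_t\rho+L^*\rho=0$ in $\R^N\times(0,T)$, with $\nabla\rho\in L^2_{loc}$.

Put $b_R=b$ for $t<T_R$ and $b_R=0$ for $t\geq T_R$. Let $\rho_R$ be the solution constructed in the same way in $\R^N\times(0,3T)$, with the drift $b_R$. Then $\rho_R=\rho$ for $t\leq T_R$, and
\begin{equation}\label{mass}
\int\rho_R(t)\leq1,\qquad\int_0^{3T}\!\!\int|b_R|^q\rho_R\leq C.
\end{equation}
Testing the equation for $\rho_R$ with $\eta_{R/2}$ and using \eqref{mass}, we obtain for large $R$
\begin{equation}\label{tight}
\int_{B_{R/2}}\rho_R(t)\geq1-\frac CR,\qquad\int_{\R^N\setminus B_{R/2}}\rho_R(t)\leq\frac CR,\qquad0<t<3T.
\end{equation}
Put $\beta_R=\nabla\rho_R/\rho_R$ and $\hat b_R=b_R+2\beta_R$. By Theorem \ref{t:III}(i) and \eqref{mass},
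\begin{equation}\label{first}
\int_{t_0/2}^{2T}\int\big(|\beta_R|^q+|\hat b_R|^q\big)\rho_R\leq C.
\end{equation}

\note{The cutoff function} In $B_R$ put
$$d(x)=\frac{R^2-|x|^2}{2R},\qquad V=\frac{\Lambda}{d^2},\qquad\Lambda=q(q+N).$$
Thus $d\leq R/2$, $|\nabla d|\leq1$ and $\Delta d=-N/R$. For $3R/4<R'<R$ we solve
\begin{equation}\label{h}
-\prt_th-\Delta h+b_R\cdot\nabla h+Vh=0,\qquad h(\cdot,2T)=\eta_R,
\end{equation}
in $B_{R'}\times(0,2T)$ with zero lateral data. Let $k_R$ be the supremum of $|b_R|$ in $B_R\times(0,2T)$, which is finite. Since $\Lambda\geq q(q-1)+1$, the function $d^q\exp\big(\frac14q^2k_R^2(2T-t)\big)$ is a supersolution of the equation in \eqref{h}. Hence, as $R'\uparrow R$, the solutions increase to a strong solution $h_R$ of \eqref{h} in $B_R\times(0,2T)$ which satisfies
\begin{equation}\label{hbound}
0<h_R\leq\min(1,C_Rd^q).
\end{equation}
Here $C_R$ depends on $R$. We extend $h_R$ by zero outside $B_R$ and put $\tau=\rho_Rh_R$.

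In $B_R\times(0,2T)$ the equations for $\rho_R$ and $h_R$ give
$$\prt_t\tau=\dv\big(h_R\nabla\rho_R-\rho_R\nabla h_R+b_R\tau\big)+V\tau.$$
Since $h_R\nabla\rho_R-\rho_R\nabla h_R=2\beta_R\tau-\nabla\tau$, this is the backward equation
\begin{equation}\label{tau}
\prt_t\tau+\Delta\tau=\dv(\hat b_R\tau)+V\tau.
\end{equation}
Consequently, for $t_0/2\leq t_1<t_2\leq2T$,
\begin{equation}\label{tauweak}
\Big[\int\tau\psi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{B_R}\tau\big(\prt_t\psi-\Delta\psi-\hat b_R\cdot\nabla\psi+V\psi\big)
\end{equation}
for all smooth $\psi$ vanishing near $\prt B_R$. The identity remains valid if $\psi$ is smooth up to $\prt B_R$, and also if $\psi=d^{2-q}$. Indeed, multiply $\psi$ by a cutoff which passes from $0$ to $1$ in $\{\delta<d<2\delta\}$. By \eqref{hbound}, the additional terms are at most a constant, depending on $R$ and $\psi$, times the integral of $(1+|\hat b_R|)\rho_R$ over this layer. They tend to $0$ with $\delta$. In particular \eqref{tau} holds in $\R^N\times(t_0/2,2T)$.

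\note{Estimates independent of $R$} Take $\psi=d^{2-q}$ in \eqref{tauweak}. Then $V\psi=\Lambda d^{-q}$ and
\begin{align*}
\Delta\psi&\leq(q-2)(q-1+N/2)\,d^{-q},\\
|\hat b_R\cdot\nabla\psi|&\leq(q-2)\big(|\hat b_R|^q+d^{-q}\big).
\end{align*}
Moreover $\Lambda\geq(q-2)(q+N/2)+1$, and $\int\tau(2T)\psi\leq CR^{2-q}$ because $\eta_R$ is supported in $B_{3R/4}$. Since $\tau\leq\rho_R$, it follows from \eqref{first} that
\begin{equation}\label{hardy}
\int_{t_0/2}^{2T}\int_{B_R}\tau\,d^{-q}\leq C.
\end{equation}
After reversal of time, \eqref{tau} has the form \eqref{FP}, with drift $-\hat b_R$ and $c=-V$. Because $q>2$ we may apply Theorem \ref{t:III}(i) with $s=q$. By \eqref{first} and \eqref{hardy}, $\nabla\tau\in L^1(\R^N\times(t_0,T))$ and
$$\int_{t_0}^T\int|\nabla\tau/\tau|^q\tau\leq C.$$
As $\nabla h_R/h_R=\nabla\tau/\tau-\beta_R$ in $B_R$, and $h_R\leq1$, we conclude that
\begin{equation}\label{second}
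\int_{t_0}^{T_R}\!\!\int_{B_R}|\nabla h_R|^q\rho\leq\int_{t_0}^{T_R}\!\!\int_{B_R}\Big|\frac{\nabla h_R}{h_R}\Big|^q\tau\leq C.
\end{equation}

Next we show that $h_R\to1$. In $B_{R/2}$ we have $V\leq CR^{-2}$. Outside this ball we use H\"older's inequality, \eqref{hardy} and \eqref{tight}. This gives
$$\int_{t_0/2}^{2T}\int_{B_R}V\tau\leq CR^{-2}+CR^{-(1-2/q)}\longrightarrow0.$$
By \eqref{tight}, $\int\tau(2T)\geq1-C/R$. Taking $\psi=1$ in \eqref{tauweak} and using \eqref{mass}, we deduce that
\begin{equation}\label{hto1}
\sup_{t_0\leq t\leq T_R}\int\rho(t)\big(1-h_R(t)\big)\longrightarrow0\quad\text{as }R\to\infty.
\end{equation}
Let $\xi_R=\nabla h_R$ in $B_R\times(t_0,T_R)$ and $\xi_R=0$ elsewhere. Since $\rho$ is positive and continuous, \eqref{hto1} implies that $\xi_R\to0$ in the sense of distributions in $\R^N\times(t_0,T)$. Together with \eqref{second} this shows that
\begin{equation}\label{weak}
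\xi_R\rightharpoonup0\quad\text{weakly in }L^q\big(\R^N\times(t_0,T);\rho\,dx\,dt\big).
\end{equation}

\note{Conclusion} The function $W=w_+$ satisfies
$$\prt_tW\geq-\Delta W+b\cdot\nabla W+\ep|\nabla W|^m,$$
and it vanishes in $\bar B_R\times\{T_R\}$. In \eqref{tauweak} take $t_1=t_0$, $t_2=T_R$, and for $\psi$ a mollification of $W$. We estimate $\prt_t\psi$ from below by the mollified inequality, discard $V\psi\geq0$, and integrate the resulting term $-2\tau\Delta\psi$ by parts. The field $b$ and the gradient $\nabla W$ are bounded near $\bar B_R\times[t_0,T_R]$, so we can then remove the mollification:
$$-\int\tau W\Big|_{t=t_0}\geq\int_{t_0}^{T_R}\!\!\int_{B_R}\Big(\big(2\nabla\tau+(b-\hat b_R)\tau\big)\cdot\nabla W+\ep\tau|\nabla W|^m\Big).$$
For $t<T_R$ we have $2\nabla\tau+(b-\hat b_R)\tau=2\rho\nabla h_R$. Thus
\begin{equation}\label{final}
\int\rho h_RW\Big|_{t=t_0}+\ep\int_{t_0}^{T_R}\!\!\int\rho h_R|\nabla W|^m\leq-2\int_{t_0}^T\!\int\rho\,\xi_R\cdot\nabla W.
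\end{equation}
By Young's inequality and \eqref{second}, the right side is at most
$$C+\frac\ep2\int_{t_0}^{T_R}\!\!\int\rho h_R|\nabla W|^m.$$
The last integral is therefore bounded independently of $R$. By \eqref{hto1} and Fatou's lemma, $\nabla W\in L^m(\R^N\times(t_0,T);\rho\,dx\,dt)$. Now \eqref{weak} shows that the right side of \eqref{final} tends to $0$. Using \eqref{hto1} and Fatou's lemma once more, we obtain $\int\rho(t_0)W(t_0)=0$. Hence $w(\cdot,t_0)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:I}]
Adding the same function $C(1+t)$ to $u$ and $v$, we may assume that $f\geq0$ and $v\geq1$. Let $0<\gamma<1$ and $w=\gamma u-v$. Then
$$w(\cdot,0)\leq-(1-\gamma)\,v(\cdot,0)<0.$$
Fix $T'<T$. By Lemma \ref{l:gap}, the hypotheses of Proposition \ref{p:par} are satisfied on $[0,T']$ after the change of variable $t\mapsto T'-t$. Hence $\gamma u\leq v$ in $\R^N\times[0,T']$. We let $\gamma\to1$ and $T'\to T$.
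\end{proof}

\end{document}
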